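# A Short Proof of the Contact-Set Theorem for Non-Linear Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolotilin, Corrao, and Wolitzky (2022) characterize optimal persuasion of a receiver with single-peaked preferences by a compact contact set and a first-order condition. We give a short, self-contained proof of their theorem, and of the duality behind it, under the original assumptions. The optimal price of a state is written down directly: it is the largest marginal value of that state at any posterior in the support of an optimal signal. One perturbation of the signal verifies this formula, and the contact set is then a continuous image of a compact set. No separation, minimax, or measurable selection theorem is needed.

*JEL Classification:* C61, D82, D83

## 1. Introduction

In the literature that grew out of Kamenica and Gentzkow (2011), duality has become a standard way to certify that a disclosure policy is optimal (Kolotilin 2018, Dworczak and Martini 2019). With infinitely many states, the hard step is to show that optimal prices exist. A short proof is available when only the posterior mean matters (Dizdar and Kováč 2020), but the arguments for non-linear preferences are considerably heavier.

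This paper gives a short proof of Theorem 1 of Kolotilin, Corrao, and Wolitzky (2022; henceforth KCW), the result on which their analysis rests. We also prove the two facts that its statement presupposes: strong duality (their Lemma 1) and uniqueness of the optimal price (their Remark 1). The argument has three steps.

First, we compute the marginal value of adding a state to a posterior. We then fix an optimal signal and price each state at its highest marginal value across that signal's posteriors. A perturbation shows that this price is optimal.

Second, we find a multiplier for obedience at each action. Given the price, this amounts to intersecting half-lines.

Third, wherever the price of a posterior equals its value, the multiplier is a continuous function of that posterior. Compactness of the contact set follows at once.

Two earlier proofs are closest to ours. KCW close the duality gap with an infinite-dimensional linear programming theorem from Anderson and Nash (1987). They then use thirteen lemmas to obtain dual attainment, the theorem, and uniqueness. These involve two auxiliary dual problems, the Arzelà–Ascoli theorem, measurable selection, and a three-case limit argument for compactness. Kolotilin, Corrao, and Wolitzky (2025) simplify the analysis by working with a contact set of posteriors. They assume more smoothness and monotonicity, and they import strong duality from Dworczak and Kolotilin (2024). That result combines Kantorovich–Rubinstein duality, a theorem of Gale (1967), and a proof that concavification preserves Lipschitz continuity; Kolotilin and Wolitzky (2026) extend the same route to matching. Our proof uses none of these duality results. It also covers indirect utilities that are not Lipschitz, as KCW's assumptions allow.

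Several ingredients come from earlier work. Building prices from a primal optimizer is classical in optimal transport (e.g., Gangbo and McCann 1996). Kramkov and Xu (2022) do so for a bilinear payoff, by withdrawing mass from an optimal plan and pooling it separately. This is the case $g=0$ of our perturbation. When payoffs depend on finitely many moments, Dworczak and Kolotilin (2024) deduce from duality that the price is an upper envelope of tangent hyperplanes. The set $\Lambda$ and identity (7) below appear in Kolotilin, Corrao, and Wolitzky (2025). From KCW we take the bound (4), Lemma 1(2) for degenerate posteriors, and the ideas in Steps 3 and 4 of Appendix A.4. Our contribution is to prove the envelope formula (3) directly, so that it yields duality, and to obtain compactness from the representation (8).

## 2. Environment

### 2.1. Model

The action is $a\in A:=[0,1]$. The state $\theta\in[0,1]$ has prior $\phi$ with support $\Theta$. The sender's utility is $V(a,\theta)$, and the receiver's marginal utility of the action is $u(a,\theta)$. Spaces of measures carry the weak\* topology, and $\Delta(X)$ is the set of Borel probability measures on $X$.

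We maintain KCW's first three assumptions throughout.

**Assumption 1.** $V$ and $u$ are continuous and have continuous partial derivatives $v:=\partial V/\partial a$ and $u_a:=\partial u/\partial a$.

**Assumption 2.** If $\mu\in\Delta(\Theta)$ and $\int u(a,\theta)\,d\mu=0$, then $\int u_a(a,\theta)\,d\mu<0$.

**Assumption 3.** $\min_{\theta\in[0,1]}u(0,\theta)=\max_{\theta\in[0,1]}u(1,\theta)=0$.

Continuity of $V$ in the state is tacit in KCW's Assumption 1, and their proofs use it.

An outcome $\pi\in\Delta(A\times\Theta)$ is *implementable* if its marginal on $\Theta$ is $\phi$ and $\int_{B\times\Theta}u\,d\pi=0$ for every Borel set $B\subset A$. The sender's problem is to

$$\text{maximize}\quad \int V\,d\pi\quad\text{over implementable outcomes }\pi. \tag{P}$$

We write $\mathbf P$ for its value, $\alpha_\pi$ for the marginal of $\pi$ on $A$, and $\pi_a$ for a conditional probability given $a$.

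### 2.2. Pools and Signals

It is convenient not to normalize posteriors. A *pool* is a non-zero, finite, positive Borel measure $\mu$ on $\Theta$. The function $a\mapsto\int u(a,\theta)\,d\mu$ is non-negative at $0$, is non-positive at $1$, and has a negative derivative at each of its zeros. It therefore has exactly one zero, $a^\star(\mu)$. The map $a^\star$ has a closed graph and $A$ is compact, so $a^\star$ is continuous. Hence the sender's indirect utility

$$W(\mu):=\int V(a^\star(\mu),\theta)\,d\mu$$

is continuous. It is also homogeneous of degree one.

A *plan* is a finite positive measure $\sigma$ on pools with $\int\mu\,d\sigma=\phi$. A *signal* is a plan concentrated on $\Delta(\Theta)$. Every plan induces the implementable outcome $\int\delta_{a^\star(\mu)}\otimes\mu\,d\sigma$, whose payoff is $\int W\,d\sigma$. Conversely, if $\pi$ is implementable, then $a^\star(\pi_a)=a$ for $\alpha_\pi$-almost all $a$, so the distribution of $\pi_a$ is a signal with the same payoff.

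Signals form a non-empty closed subset of the compact set $\Delta(\Delta(\Theta))$, and $W$ is continuous. Thus some signal attains $\mathbf P$, problem (P) has a solution, and no plan yields more than $\mathbf P$.

## 3. Duality

The dual problem is to choose a continuous $p:\Theta\to\mathbb R$ and a bounded Borel $q:A\to\mathbb R$ to

$$\text{minimize}\quad\int p\,d\phi \tag{D}$$

$$\text{subject to}\quad p(\theta)\ge V(a,\theta)+q(a)u(a,\theta)\quad\text{for all }(a,\theta)\in A\times\Theta. \tag{D1}$$

Call a continuous function $p$ a *majorant* if $\int p\,d\mu\ge W(\mu)$ for every $\mu\in\Delta(\Theta)$, or equivalently for every pool. If $(p,q)$ satisfies (D1), then $p$ is a majorant: set $a=a^\star(\mu)$ and integrate against $\mu$. We first find the cheapest majorant and then supply $q$.

For a pool $\mu$, define

$$r(\mu):=-\frac{\int v(a^\star(\mu),\theta)\,d\mu}{\int u_a(a^\star(\mu),\theta)\,d\mu},\qquad h_\mu(\theta):=V(a^\star(\mu),\theta)+r(\mu)\,u(a^\star(\mu),\theta). \tag{1}$$

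The function $r$ is continuous, and $h$ is jointly continuous in $(\mu,\theta)$. Both are unchanged when $\mu$ is rescaled, so both are bounded. By the definition of $a^\star(\mu)$,

$$W(\mu)=\int h_\mu\,d\mu. \tag{2}$$

Intuitively, $h_\mu(\theta)$ is the marginal value of adding state $\theta$ to the pool $\mu$. Its first term is the direct payoff, and its second is the gain from moving the receiver's action.

**Lemma 1.**

1. *Let $\xi$ be a finite signed measure, and let $\mu_t=\mu+t\xi$ be a pool for all $t$ in an interval. On that interval, $\frac{d}{dt}W(\mu_t)=\int h_{\mu_t}\,d\xi$.*
2. *If $p$ is a majorant and $\int p\,d\mu=W(\mu)$, then $p\ge h_\mu$ on $\Theta$, with equality on $\operatorname{supp}(\mu)$.*

Part (2) suggests a candidate price: the smallest function that lies above $h_\mu$ for every posterior $\mu$ that the sender uses. The key step is that this candidate works.

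**Lemma 2.** *Let $\tau$ be any optimal signal. Then*

$$p(\theta):=\max_{\mu\in\operatorname{supp}(\tau)}h_\mu(\theta) \tag{3}$$

*is a majorant with $\int p\,d\phi=\mathbf P$. Every other majorant has a strictly larger integral.*

To see the idea, withdraw a little mass from the posteriors of $\tau$. The sender cannot gain by sending this mass to a new signal realization, so $p$ is a majorant. Nor can she gain by adding it to an existing realization, so each state is already used where its marginal value is highest. By (2), this gives $\int p\,d\phi=\mathbf P$.

From now on, $p$ is the function (3), and

$$\Lambda:=\Big\{\mu\in\Delta(\Theta):\int p\,d\mu=W(\mu)\Big\}.$$

This set is compact because $p$ and $W$ are continuous. The next lemma supplies the multipliers.

**Lemma 3.** *There is a constant $K$ such that*

$$|V(a,\theta)-W(\delta_\theta)|\le K|u(a,\theta)|\quad\text{for all }(a,\theta)\in A\times\Theta. \tag{4}$$

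*Fix any such $K$ and any compact interval $I$ whose interior contains $[-K,K]$, and let*

$$Q(a):=\{x\in I: p(\theta)\ge V(a,\theta)+x\,u(a,\theta)\text{ for all }\theta\in\Theta\}.$$

1. *For every $\theta\in\Theta$, we have $r(\delta_\theta)\in I$.*
2. *Each $Q(a)$ is a non-empty compact interval, and its midpoint $m(a)$ is a Borel function of $a$.*
3. *If $a\notin a^\star(\Lambda)$, then $p(\theta)>V(a,\theta)+m(a)u(a,\theta)$ for all $\theta\in\Theta$.*

The pair $(p,m)$ satisfies (D1), so Lemma 2 gives strong duality and uniqueness.

**Corollary 1.** *Problems (P) and (D) have solutions and the same value. The price function in every solution to (D) is (3).*

KCW allow any sufficiently large interval $I$. Their explicit choice is $[-K-1,K+1]$ for the smallest $K$ satisfying (4), which Lemma 3 covers.

## 4. Contact Set

We now add KCW's single-crossing assumption.

**Assumption 4.** If $u(a,\theta)\ge0$ and $\theta'>\theta$, then $u(a,\theta')>0$.

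Thus $u(a,\cdot)$ has at most one zero in $[0,1]$, denoted $\theta^\star(a)$. It is negative to the left of this zero and positive to the right. Following KCW, define

$$q(a):=\begin{cases}-\dfrac{v(a,\theta^\star(a))}{u_a(a,\theta^\star(a))}, & \text{if }\theta^\star(a)\in\Theta\text{ and }p(\theta^\star(a))=V(a,\theta^\star(a)),\\[2mm] m(a), & \text{otherwise}.\end{cases} \tag{5}$$

The *contact set* is

$$\Gamma:=\{(a,\theta)\in A\times\Theta: p(\theta)=V(a,\theta)+q(a)u(a,\theta)\}.$$

Let $\Gamma_a$ be its section at $a$, and let $A_\Gamma:=\{a:\Gamma_a\ne\emptyset\}$. Define $\Gamma^\star$ by its sections: $\Gamma^\star_a:=\{\theta^\star(a)\}$ if $a\in A_\Gamma$ and $\theta^\star(a)\in\{\min\Gamma_a,\max\Gamma_a\}$, and $\Gamma^\star_a:=\Gamma_a$ otherwise.

**Theorem 1 (KCW).** *Under Assumptions 1–4, the following hold.*

1. *The pair $(p,q)$ solves (D). The set $\Gamma$ is compact, and $\min\Gamma_a\le\theta^\star(a)\le\max\Gamma_a$ for every $a\in A_\Gamma$. An implementable outcome $\pi$ is optimal iff $\operatorname{supp}(\pi)\subset\Gamma$.*
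2. *The set $\Gamma^\star\subset\Gamma$ is Borel, and every $(a,\theta)\in\Gamma^\star$ satisfies*

   $$v(a,\theta)+q(a)u_a(a,\theta)+q'(a)u(a,\theta)=0, \tag{6}$$

   *where the last term is read as zero if $u(a,\theta)=0$, whether or not $q'(a)$ exists. An implementable outcome $\pi$ is optimal iff it has a conditional probability with $\operatorname{supp}(\pi_a)\subset\Gamma^\star_a$ and $\int u(a,\theta)\,d\pi_a=0$ for every $a\in\operatorname{supp}(\alpha_\pi)$.*

Compactness is not obvious from the definition of $\Gamma$, because $q$ can be discontinuous. It becomes clear when contact points are indexed by posteriors. Lemma 1(2) will give

$$q(a^\star(\mu))=r(\mu)\quad\text{for all }\mu\in\Lambda, \tag{7}$$

while Lemma 3(3) rules out contact at all other actions. Hence

$$\Gamma=\{(a^\star(\mu),\theta):\ \mu\in\Lambda,\ \theta\in\Theta,\ p(\theta)=h_\mu(\theta)\}, \tag{8}$$

and every function on the right-hand side is continuous.

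## 5. Conclusion

In KCW's model, optimal prices can be read off any optimal signal. Their existence, continuity, and uniqueness all follow from formula (3). In particular, uniqueness does not require Assumption 4, which KCW use to prove it.

The proof of Lemma 2 relies only on compactness of the state space and on the fact that $W$ has a jointly continuous derivative $h$. It therefore applies to other persuasion problems with such an indirect utility. It does not apply when $W$ has kinks, where separation arguments such as that of Dworczak and Kolotilin (2024) remain the natural tool.

## Appendix A. Proofs

### A.1. Proof of Lemma 1

(1) Write $a_t=a^\star(\mu_t)$. Since $\mu_s=\mu_t+(s-t)\xi$, the mean value theorem gives $b$ and $b'$ between $a_t$ and $a_s$ such that

$$\begin{aligned}0&=(a_s-a_t)\int u_a(b,\theta)\,d\mu_t+(s-t)\int u(a_s,\theta)\,d\xi,\\ W(\mu_s)-W(\mu_t)&=(a_s-a_t)\int v(b',\theta)\,d\mu_t+(s-t)\int V(a_s,\theta)\,d\xi.\end{aligned}$$

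As $s\to t$, the points $a_s,b,b'$ tend to $a_t$, and $\int u_a(b,\theta)\,d\mu_t$ has a negative limit by Assumption 2. Eliminating $a_s-a_t$, dividing by $s-t$, and passing to the limit gives the formula.

(2) Fix $\theta\in\Theta$. The function $t\mapsto\int p\,d(\mu+t\delta_\theta)-W(\mu+t\delta_\theta)$ is non-negative for $t\ge0$ and vanishes at $0$. Its right derivative at $0$, which is $p(\theta)-h_\mu(\theta)$, is therefore non-negative. By (2), the continuous non-negative function $p-h_\mu$ has $\mu$-integral zero, so it vanishes on $\operatorname{supp}(\mu)$. ∎

### A.2. Proof of Lemma 2

The function $p$ is continuous because $h$ is continuous and $\operatorname{supp}(\tau)$ is compact. Draw $\mu$ from $\tau$ and then $\theta$ from $\mu$, so that $\theta$ has distribution $\phi$. Let $\bar h(\theta):=\mathbb E[h_\mu(\theta)\mid\theta]$. Then $\bar h\le p$ holds $\phi$-almost everywhere, and $\int\bar h\,d\phi=\mathbf P$ by (2).

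*The perturbation.* Take a Borel function $f:\Theta\to[0,1]$ such that the measure $\nu:=f\phi$ is non-zero. Take also a bounded Borel function $g:\Delta(\Theta)\to[0,\infty)$ with $\bar g:=\int g\,d\tau\le1$. For $\varepsilon\in(0,1)$, replace each posterior $\mu$ by the pool

$$\mu_\varepsilon:=(1-\varepsilon f)\mu+\varepsilon g(\mu)\nu,$$

and add the pool $\nu$ with weight $\varepsilon(1-\bar g)$. The pools still add up to $\phi$, so they form a plan. By optimality of $\tau$,

$$\int\frac{W(\mu_\varepsilon)-W(\mu)}{\varepsilon}\,d\tau+(1-\bar g)W(\nu)\le0.$$

By Lemma 1(1) and boundedness of $h$, the difference quotient is bounded uniformly in $(\mu,\varepsilon)$. As $\varepsilon\downarrow0$, it tends to $g(\mu)\int h_\mu\,d\nu-\int fh_\mu\,d\mu$. Since $\iint fh_\mu\,d\mu\,d\tau=\int\bar h\,d\nu$, dominated convergence yields

$$\int g(\mu)\Big(\int h_\mu\,d\nu\Big)d\tau+(1-\bar g)W(\nu)\le\int\bar h\,d\nu. \tag{9}$$

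*The price is a majorant.* With $g=0$, inequality (9) gives $W(\nu)\le\int p\,d\nu$. By homogeneity, this holds for every posterior with a bounded density with respect to $\phi$. These posteriors form a convex set. Its closure contains $\delta_\theta$ for every $\theta\in\Theta=\operatorname{supp}(\phi)$, hence every finitely supported posterior, and hence all of $\Delta(\Theta)$. By continuity, $p$ is a majorant.

*Its integral is $\mathbf P$.* Fix $\eta\in\operatorname{supp}(\tau)$ and take $g=\mathbf 1_B/\tau(B)$, where $B$ is an open ball around $\eta$. Shrinking $B$ in (9) gives $\int fh_\eta\,d\phi\le\int f\bar h\,d\phi$. Since $f$ is arbitrary, $h_\eta\le\bar h$ almost everywhere. Letting $\eta$ range over a countable dense subset of $\operatorname{supp}(\tau)$ gives $p\le\bar h$ almost everywhere. Thus $\int p\,d\phi=\int\bar h\,d\phi=\mathbf P$.

*Uniqueness.* Any majorant $\tilde p$ satisfies

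$$\int\tilde p\,d\phi-\mathbf P=\int\Big(\int\tilde p\,d\mu-W(\mu)\Big)d\tau\ge0.$$

If equality holds, the continuous non-negative integrand vanishes on $\operatorname{supp}(\tau)$, so $\tilde p\ge p$ by Lemma 1(2). The two continuous functions have the same $\phi$-integral, so they coincide on $\Theta$. ∎

### A.3. Proof of Lemma 3

Write $b=a^\star(\delta_\theta)$, so that $W(\delta_\theta)=V(b,\theta)$ and

$$u(a,\theta)=(a-b)\int_0^1u_a(b+t(a-b),\theta)\,dt.$$

The integral is continuous on $A\times\Theta$. It is non-zero for $a\ne b$ because $b$ is the only zero of $u(\cdot,\theta)$, and for $a=b$ by Assumption 2. Its absolute value thus has a minimum $c>0$, and (4) holds with $K=\max|v|/c$.

(1) Dividing (4) by $|a-b|$ and letting $a\to b$ gives $|r(\delta_\theta)|\le K$.

(2) For $\theta\in\Theta$ with $u(a,\theta)\ne0$, let

$$R(a,\theta):=\frac{p(\theta)-V(a,\theta)}{u(a,\theta)}.$$

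With $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$, define

$$\underline q(a):=\sup_{\theta:\,u(a,\theta)<0}R(a,\theta),\qquad\overline q(a):=\inf_{\theta:\,u(a,\theta)>0}R(a,\theta).$$

Since $p(\theta)\ge W(\delta_\theta)$, inequality (4) gives $p-V\ge-K|u|$. So states with $u(a,\theta)=0$ place no restriction on $Q(a)$, and

$$Q(a)=\{x\in I:\underline q(a)\le x\le\overline q(a)\},\qquad\underline q(a)\le K,\qquad\overline q(a)\ge-K. \tag{10}$$

If $u(a,\theta_-)<0<u(a,\theta_+)$, then the pool $\mu=\delta_{\theta_-}/|u(a,\theta_-)|+\delta_{\theta_+}/u(a,\theta_+)$ has $a^\star(\mu)=a$, and

$$R(a,\theta_+)-R(a,\theta_-)=\int p\,d\mu-W(\mu)\ge0. \tag{11}$$

Hence $\underline q(a)\le\overline q(a)$, and by (10), $Q(a)$ is a non-empty compact interval.

For each real $x$, the set $\{a:\underline q(a)>x\}$ is the union over $\theta$ of the open sets $\{a:u(a,\theta)<0,\ R(a,\theta)>x\}$. Thus $\underline q$ is Borel. The same holds for $\overline q$, and therefore for $m$.

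(3) Let $a\notin a^\star(\Lambda)$. If $u(a,\theta)=0$, then $\delta_\theta\notin\Lambda$, so $p(\theta)>V(a,\theta)$, as required. It follows that, for each real $x$,

$$\{\theta:u(a,\theta)>0,\ R(a,\theta)\le x\}=\{\theta:u(a,\theta)\ge0,\ p(\theta)\le V(a,\theta)+x\,u(a,\theta)\}.$$

This set is compact, so the infimum defining $\overline q(a)$ is attained whenever it is finite. By symmetry, so is the supremum defining $\underline q(a)$.

If $\underline q(a)=\overline q(a)$, both would be finite by (10), and (11) would hold with equality for some $\theta_-$ and $\theta_+$. The normalized pool would then lie in $\Lambda$, contradicting $a\notin a^\star(\Lambda)$. Thus $\underline q(a)<\overline q(a)$. By (10) and the choice of $I$, the interval $Q(a)$ has positive length. Therefore $\underline q(a)<m(a)<\overline q(a)$, which gives the required inequality wherever $u(a,\theta)\ne0$. ∎

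### A.4. Proof of Theorem 1

*Step 1: the multiplier.* The first case of (5) applies exactly when $\delta_{\theta^\star(a)}\in\Lambda$. In that case $q(a)=r(\delta_{\theta^\star(a)})$, which lies in $Q(a)$ by Lemmas 1(2) and 3(1). Otherwise $q(a)=m(a)\in Q(a)$. So $q$ is bounded and (D1) holds.

To prove (7), let $\mu\in\Lambda$ and $a=a^\star(\mu)$. By (D1) and Lemma 1(2),

$$q(a)u(a,\theta)\le p(\theta)-V(a,\theta)=r(\mu)u(a,\theta)\quad\text{for all }\theta\in\operatorname{supp}(\mu).$$

If $u(a,\cdot)$ takes both strict signs on $\operatorname{supp}(\mu)$, this forces $q(a)=r(\mu)$. If not, $\int u(a,\theta)\,d\mu=0$ forces $\mu=\delta_{\theta^\star(a)}$, and $q(a)=r(\mu)$ by (5).

*Step 2: part (1).* For $a\notin a^\star(\Lambda)$, we have $q(a)=m(a)$, so $\Gamma_a$ is empty by Lemma 3(3). Together with (7), this proves (8). Hence $\Gamma$ is a continuous image of a closed subset of $\Lambda\times\Theta$, and is compact.

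If $a\in A_\Gamma$, then $a=a^\star(\mu)$ for some $\mu\in\Lambda$, and $\operatorname{supp}(\mu)\subset\Gamma_a$ by (8) and Lemma 1(2). Since $\int u(a,\theta)\,d\mu=0$, the function $u(a,\cdot)$ has a zero in $[\min\Gamma_a,\max\Gamma_a]$. This zero is $\theta^\star(a)$.

By (7), the restriction of $q$ to the compact set $a^\star(\Lambda)$ has a compact graph, so it is continuous. Elsewhere $q=m$. Thus $q$ is Borel, and $(p,q)$ solves (D) by Corollary 1. Finally, every implementable $\pi$ satisfies

$$\mathbf P-\int V\,d\pi=\int\big(p(\theta)-V(a,\theta)-q(a)u(a,\theta)\big)\,d\pi.$$

By (D1), $\pi$ is optimal iff $\pi(\Gamma)=1$. As $\Gamma$ is closed, this is equivalent to $\operatorname{supp}(\pi)\subset\Gamma$.

*Step 3: the first-order condition.* Let $A_0$ be the set of actions $a$ such that $u(a,\cdot)$ takes both strict signs on $\Gamma_a$. It is the intersection of the projections of the $\sigma$-compact sets $\Gamma\cap\{u<0\}$ and $\Gamma\cap\{u>0\}$, so it is Borel. By part (1) and Assumption 4,

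$$\Gamma^\star=\{(a,\theta)\in\Gamma:\ u(a,\theta)=0\ \text{ or }\ a\in A_0\}, \tag{12}$$

which is a Borel subset of $\Gamma$.

If $(a,\theta)\in\Gamma$ and $u(a,\theta)=0$, the first case of (5) applies and gives (6). Now let $a\in A_0$, so that $0<a<1$ by Assumption 3. Choose $\theta_-,\theta_+\in\Gamma_a$ with $u(a,\theta_-)<0<u(a,\theta_+)$. For $b$ near $a$, (D1) gives

$$R(b,\theta_-)\le q(b)\le R(b,\theta_+),$$

with equalities at $b=a$. The two bounds are differentiable in $b$. Their difference has an interior minimum at $a$, so their derivatives agree there, and hence $q$ is differentiable at $a$. For every $\theta\in\Gamma_a$, the function $b\mapsto V(b,\theta)+q(b)u(b,\theta)$ is maximized at $a$. Setting its derivative to zero gives (6).

*Step 4: conditional probabilities.* Call a posterior $\mu$ *admissible at $a$* if $\operatorname{supp}(\mu)\subset\Gamma_a$ and $\int u(a,\theta)\,d\mu=0$. Such a posterior is supported on $\Gamma^\star_a$. Indeed, either $a\in A_0$, or $u(a,\cdot)$ does not change sign on $\Gamma_a$ and so vanishes on $\operatorname{supp}(\mu)$. In both cases (12) applies. It remains to show that an implementable $\pi$ is optimal iff some version of $\pi_a$ is admissible at every $a\in\operatorname{supp}(\alpha_\pi)$.

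If such a version exists, then $\pi(\Gamma)=1$, so $\pi$ is optimal. Conversely, let $\pi$ be optimal. Then $\operatorname{supp}(\alpha_\pi)\subset A_\Gamma$, and any version of $\pi_a$ is admissible outside a Borel $\alpha_\pi$-null set $N$. By part (1), for each $a\in A_\Gamma$ exactly one posterior on $\{\min\Gamma_a,\max\Gamma_a\}$ is admissible at $a$. This posterior is Borel in $a$, because compactness of $\Gamma$ makes $\min\Gamma_a$ and $\max\Gamma_a$ semicontinuous, and the weights are determined by the values of $u$ at these two states. Using it in place of $\pi_a$ on $N\cap A_\Gamma$ gives the required version. ∎
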